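# A short proof of Yang's criteria for almost complex structures on (n−1)-connected 2n-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Yang determined which closed $(n-1)$-connected $2n$-manifolds, $n\ge3$, admit a stable almost complex structure, and which admit an almost complex structure. We give a short proof of both theorems for all $n\geq 3$. It does not compute the $K$-groups of the manifold and uses no information about the attaching map of the top cell. A few further lines give the Bernoulli-free form of the stable criterion due to Bowden, Crowley and Stipsicz.

## 1. Introduction

Throughout, $M$ is a closed oriented smooth $(n-1)$-connected manifold of dimension $2n$, with $n\ge 3$. Let $k$ be its $n$-th Betti number and, for even $n$, let $\tau$ be its signature. We identify cohomology classes of degree $2n$ with numbers by evaluating on $[M]$. Thus the intersection form is $I(x,y)=xy$, and the Euler class is $e(M)=2+(-1)^nk$. We write $p_j$ for the Pontryagin classes of $M$. Wall's invariant [Wa]
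$$\chi\in H^n(M;\widetilde{KO}(S^n))=\operatorname{Hom}(H_n(M),\widetilde{KO}(S^n))$$
assigns to an embedded $n$-sphere the stable class of its normal bundle.

Let $T\in\widetilde{KO}(M)$ be the stable class of $TM$, and let $r\colon\widetilde K\to\widetilde{KO}$ be realification. A *stable almost complex structure* is a class $E\in\widetilde K(M)$ with $rE=T$. Almost complex structures are understood to induce the given orientation. To allow either orientation, apply Theorem 2 to both $M$ and $-M$.

Define $b_j$ by $t/(e^t-1)=\sum b_jt^j/j!$, and put $B_j=(-1)^{j-1}b_{2j}$, so that $B_1=1/6$ and $B_2=1/30$. Let $\mathbb Z_{(2)}$ be the ring of rational numbers with odd denominator. We call a rational number *even* if it lies in $2\mathbb Z_{(2)}$.

**Theorem 1** (Yang [Y1]). *$M$ admits a stable almost complex structure if and only if one of the following holds:*

1. *$n\equiv2,3,5,6,7\pmod 8$;*
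2. *$n\equiv0\pmod8$, $\chi\equiv0\pmod2$, and $\dfrac{B_{n/2}-B_{n/4}}{B_{n/2}B_{n/4}}\cdot\dfrac{n\tau}{2^n}$ is even;*
3. *$n\equiv4\pmod8$ and $\dfrac{B_{n/2}+B_{n/4}}{B_{n/2}B_{n/4}}\cdot\dfrac{\tau}{2^{n-2}}$ is even;*
4. *$n\equiv1\pmod8$ and $\chi=0$.*

*In their respective dimensions, the numbers in 2 and 3 always lie in $\mathbb Z_{(2)}$.*

**Theorem 2** (Yang [Y1]). *$M$ admits an almost complex structure if and only if it admits a stable almost complex structure and one of the following holds:*

1. *$n\equiv0\pmod4$ and $4p_{n/2}-p_{n/4}^2=8(k+2)$;*
2. *$n\equiv2\pmod8$, and some $x\in H^n(M;\mathbb Z)$ with $x\equiv\chi\pmod2$ satisfies $((n/2-1)!)^2\,x^2=2(k+2)+p_{n/2}$;*
3. *$n\equiv6\pmod8$, and some $x\in H^n(M;\mathbb Z)$ satisfies $((n/2-1)!)^2\,x^2=2(k+2)+p_{n/2}$;*
4. *$n\equiv1\pmod4$ and $2\,(n-1)!$ divides $2-k$;*
5. *$n\equiv3\pmod4$ and $(n-1)!$ divides $2-k$.*

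### Previous work

The only earlier proof for all $n$ that I know is Yang's. It has three stages.

- It computes $\widetilde K(M)$, $\widetilde{KO}(M)$ and $r$ in each residue class modulo 8. This uses the Hilton–Milnor theorem, Duan and Wang's description of the attaching map of the top cell, Adams operations, and several results of Adams on the $d$- and $e$-invariants.
- It finds the coordinates of $T$ in the resulting presentation.
- It evaluates these using Wall's formulas for the Pontryagin classes, and applies Sutherland's Euler class criterion [Su].

Bowden, Crowley and Stipsicz [BCS] showed that the Bernoulli conditions in Theorem 1 can be dropped when $n>4$. They start from Yang's theorem and apply a divisibility theorem for differences of reciprocal Bernoulli numbers, proved by Kellner in an appendix. Related results include criteria in dimensions 8 and 10 [Th, He], the top obstruction in dimensions divisible by 8 [Y2], and a recent treatment of connected sums of quaternionic projective planes [Ma].

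### What is new

The statements are known. The contribution is a simpler proof.

- **The first two stages are eliminated.** We choose a stable complex structure away from a disc and measure its defect by one class on $S^{2n}$. We need not know whether this class is unique, or whether any exact sequence splits. When $4\nmid n$, Theorem 1 then follows from Bott periodicity alone.
- **Wall's formulas are not needed.** When $4\mid n$, we keep Yang's idea of detecting a parity with a twisted $\hat A$-genus. Taking the components of the $\hat A$-class as variables reduces the calculation to the two identities (4) and (5) below.
- **The refinement of [BCS] no longer needs Kellner's theorem.** It follows from (4), Wu's formula and the power-sum formula for $0^j+1^j$.

No lemma of [Y1] is assumed, and the Euler class criterion is proved here too. The proof of Theorems 1 and 2 occupies Sections 3–5.

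## 2. Classical input

Besides elementary bundle theory and characteristic classes [MS], we use four classical facts. All four are also used in [Y1].

**(A) Bott periodicity** ([Bo]; see [MT, p. 211]). For odd $j$, $\widetilde K(S^j)=0$. The Chern character identifies $\widetilde K(S^{2m})$ with $H^{2m}(S^{2m};\mathbb Z)=\mathbb Z$, and on this group $c_m=(-1)^{m-1}(m-1)!\operatorname{ch}$. For $j\equiv0,1,\dots,7\pmod 8$,
$$\widetilde{KO}(S^j)=\mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2,\ 0,\ \mathbb Z,\ 0,\ 0,\ 0 .$$
The map $r\colon\widetilde K(S^j)\to\widetilde{KO}(S^j)$ is onto unless $j\equiv0,1\pmod8$. For $j\equiv 0\pmod 8$ its image is $2\mathbb Z$, and complexification $\widetilde{KO}(S^j)\to\widetilde K(S^j)$ is an isomorphism.

**(B) The signature and integrality theorems** [Hi, AH]. Write the total Pontryagin class formally as $\prod(1+t_i^2)$, and put
$$f(t)=\frac{t/2}{\sinh(t/2)},\qquad \hat{\mathfrak A}=\prod f(t_i).$$
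For even $n$, the top component of $\prod t_i/\tanh t_i$ is $\tau$. Since $M$ is 2-connected, it is spin, and so
$$\operatorname{ind}(\xi):=\langle\operatorname{ch}(\xi)\,\hat{\mathfrak A},[M]\rangle$$
is an integer for every $\xi\in K(M)$.

**(C) Von Staudt–Clausen** [MS, Appendix B]. For even $j>0$, the number $2b_j$ is a unit of $\mathbb Z_{(2)}$.

**(D) The $J$-homomorphism.** If a closed $2n$-manifold is stably framed outside a disc, the obstruction in $\pi_{2n-1}(SO)$ to extending the framing lies in the kernel of $J$ [MK, Lemma 1]. The homomorphism $J$ is injective on $\pi_{8i+1}(SO)$ for $i\geq1$ [Ad, Theorem 1.3].

Fact (D) is used only in case 4 of Theorem 2.

## 3. Extending over the top cell

Let $W$ be $M$ with an open disc removed, and let $q\colon M\to M/W=S^{2n}$ be the degree one collapse map. The space $W$ is simply connected, and its reduced homology is $H_n(M)\cong\mathbb Z^k$, concentrated in degree $n$. So $W$ is homotopy equivalent to a wedge of $n$-spheres. Restriction to spheres gives identifications, compatible with $r$,
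$$\widetilde K(W)=H^n(M;\widetilde K(S^n)),\qquad \widetilde{KO}(W)=H^n(M;\widetilde{KO}(S^n)).$$
Because $TS^n$ is stably trivial, $T|_W=\chi$.

Call $x\in\widetilde K(W)$ a *lift* if $rx=\chi$. Every stable almost complex structure restricts to a lift. By (A), a lift exists

- always, if $n\not\equiv0,1\pmod 8$;
- exactly when $\chi\equiv0\pmod2$, if $n\equiv0\pmod8$;
- exactly when $\chi=0$, if $n\equiv1\pmod8$.

Let $x$ be a lift. Its restriction to $\partial W=S^{2n-1}$ is zero, so it extends to a class $E\in\widetilde K(M)$. Then $T-rE$ vanishes on $W$, and the exact sequence of the pair $(M,W)$ gives
$$T=rE+q^*\delta\qquad\text{for some }\delta\in\widetilde{KO}(S^{2n}).\tag{1}$$
If $\delta=r\varepsilon$ for some $\varepsilon\in\widetilde K(S^{2n})$, then $E+q^*\varepsilon$ is a stable almost complex structure extending $x$. When $4\nmid n$ we have $2n\equiv2,4,6\pmod8$, so such an $\varepsilon$ exists by (A). We have shown:

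**Lemma 3.** *If $4\nmid n$, every lift extends to a stable almost complex structure on $M$.*

This proves Theorem 1 for $4\nmid n$.

## 4. Proof of Theorem 1 when 4 divides n

Put $N=\operatorname{ind}(T\otimes\mathbb C)$, an integer by (B). We first show that
$$M\text{ has a stable almost complex structure}\iff\text{a lift exists and }N\text{ is even}.\tag{2}$$

Both sides imply that a lift exists, so we may consider an equation (1). By (A), we identify $\delta$ with the integer $\operatorname{ch}(\delta\otimes\mathbb C)$. We have $rE\otimes\mathbb C=E+\overline E$. Also $\operatorname{ch}\overline E=\operatorname{ch}E$, since the cohomology of $M$ lies in degrees divisible by 4. Complexifying (1) therefore gives
$$N=2\operatorname{ind}(E)+\delta,\qquad\text{so}\qquad N\equiv\delta\pmod 2 .$$
If $M$ has a stable almost complex structure, we may take $\delta=0$, so $N$ is even. Conversely, if $N$ is even then $\delta$ is even. It then lies in the image of $r$, and Section 3 gives a stable almost complex structure. This proves (2).

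It remains to compute $N$ modulo 2. This computation does not assume that a lift exists. Write
$$\hat{\mathfrak A}=1+a+A,\qquad\operatorname{ch}(T\otimes\mathbb C)=u+v,$$
where $a,u$ have degree $n$ and $A,v$ have degree $2n$. Then $A=\operatorname{ind}(1)$ is an integer. Put
$$\lambda=\frac n{b_{n/2}},\qquad\mu=\frac n{b_n},\qquad s=2^{n/2}.$$
By (C), $\lambda,\mu\in\mathbb Z_{(2)}$.

Integrating $f'(t)/f(t)=\frac1t-\frac12\coth\frac t2$ gives the first of the expansions
$$\log\hat{\mathfrak A}=-\sum_{j=2,4,\dots}\frac{b_j}{j}\sum_i\frac{t_i^j}{j!},\qquad \operatorname{ch}(T\otimes\mathbb C)=2\sum_{j=2,4,\dots}\ \sum_i\frac{t_i^j}{j!}.$$
On the other hand, $\log\hat{\mathfrak A}=a+(A-a^2/2)$. Comparing the terms with $j=n/2$ and $j=n$ yields
$$u=-\lambda a,\qquad v=\mu(a^2-2A).\tag{3}$$
Hence
$$N=v+ua=(\mu-\lambda)a^2-2\mu A.\tag{4}$$

Next, $\dfrac{t/2}{\tanh(t/2)}=\dfrac{f(t)^2}{f(2t)}$. So the signature theorem reads
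$$\frac{\tau}{2^n}=\left\langle\frac{(1+a+A)^2}{1+sa+s^2A},[M]\right\rangle=(s-1)^2a^2-(s^2-2)A.\tag{5}$$

Eliminating $a^2$ between (4) and (5), we obtain
$$\Theta:=(\mu-\lambda)\frac\tau{2^n}=(s-1)^2(N+2\mu A)-(\mu-\lambda)(s^2-2)A .$$
As $s$ is even, this shows that $\Theta\in\mathbb Z_{(2)}$ and $\Theta\equiv N\pmod{2\mathbb Z_{(2)}}$. Finally, $b_n=-B_{n/2}$ and $b_{n/2}=-(-1)^{n/4}B_{n/4}$, so
$$\Theta=\frac{(-1)^{n/4}B_{n/2}-B_{n/4}}{B_{n/2}B_{n/4}}\cdot\frac{n\tau}{2^n}.$$
For $n\equiv0\pmod8$, this is the number in case 2. For $n\equiv4\pmod8$, it is the number in case 3 multiplied by the odd integer $-n/4$. Together with (2), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use the criterion of Sutherland [Su] and Thomas [Th], and include the standard obstruction argument for it.

**Lemma 4.** *$M$ admits an almost complex structure if and only if it has a stable almost complex structure $E$ with $c_n(E)=e(M)$.*

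*Proof.* The condition is necessary because the top Chern class is the Euler class.

Conversely, since $\dim M=2n$, we may represent $E$ by a complex bundle of rank $n$. The bundles $E_{\mathbb R}\oplus\mathbb R$ and $TM\oplus\mathbb R$ are stably isomorphic and have rank greater than $\dim M$, so they are isomorphic. After reflecting $\mathbb R$ if necessary, we identify both with one oriented Euclidean bundle $V$. Then $TM$ and $E_{\mathbb R}$ are the oriented orthogonal complements of unit sections $\sigma_0$ and $\sigma_1$ of $V$. Equivalently, they are $\sigma_0^*Z$ and $\sigma_1^*Z$, where $Z$ is the vertical tangent bundle of the sphere bundle $S(V)$.

The fibre $S^{2n}$ is $(2n-1)$-connected, so after a homotopy the two sections agree on $W$. On the remaining disc they differ by some $d\in\pi_{2n}(S^{2n})=\mathbb Z$, and
$$\sigma_{1*}[M]-\sigma_{0*}[M]=d\,[\text{fibre}].$$
Evaluating the Euler class of $Z$ gives $c_n(E)-e(M)=2d$. Hence $d=0$, the sections are homotopic, and $TM\cong E_{\mathbb R}$ as oriented bundles. ∎

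Assume now that $M$ has a stable almost complex structure. We find the values of $c_n(E)$ as $E$ ranges over all such structures, and compare them with $e(M)$.

**Even $n=2m$.** Here $e(M)=k+2$. From $E+\overline E=T\otimes\mathbb C$ we get, with $c_j=c_j(E)$,
$$(1+c_m+c_n)\,(1+(-1)^mc_m+c_n)=\sum_j(-1)^jp_j.\tag{6}$$

If $m$ is even, (6) says that $2c_m=\pm p_{n/4}$ and $2c_n+c_m^2=p_{n/2}$. So $8c_n=4p_{n/2}-p_{n/4}^2$ for every $E$. This gives case 1.

If $m$ is odd, (6) says that $2c_n=c_m^2-p_{n/2}$. Let $x=E|_W\in\widetilde K(W)=H^n(M;\mathbb Z)$. By (A), $c_m=(m-1)!\,x$, and so
$$2c_n=((m-1)!)^2x^2-p_{n/2}.$$
By Lemma 3, the classes $x$ that occur are exactly the lifts. For $n\equiv2\pmod8$, these are the classes with $x\equiv\chi\pmod2$. For $n\equiv6\pmod8$, every class is a lift. This gives cases 2 and 3.

**Odd $n$.** Here $e(M)=2-k$. Since $\widetilde K(W)=0$, every class in $\widetilde K(M)$ has the form $q^*\varepsilon$ with $\varepsilon\in\widetilde K(S^{2n})=\mathbb Z$. By (A), $c_n(q^*\varepsilon)=(n-1)!\,\varepsilon$.

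We claim that $q^*\varepsilon$ is a stable almost complex structure if and only if $r\varepsilon=0$. Suppose first that $T=q^*(r\varepsilon)$.

- If $n\equiv3\pmod4$, then $r\varepsilon=0$ because $\widetilde{KO}(S^{2n})=0$.
- If $n\equiv1\pmod4$, note that $q$ is constant on $W$. So the equation gives a stable framing of $TM|_W$ whose obstruction to extension is $\pm r\varepsilon\in\widetilde{KO}(S^{2n})=\pi_{2n-1}(SO)$. As $2n-1\equiv1\pmod8$ and $n\geq5$, (D) gives $r\varepsilon=0$.

Since we assumed that some stable almost complex structure exists, it follows also that $T=0$. The converse implication in the claim is then immediate.

By (A), $r\varepsilon=0$ means that $\varepsilon$ is even if $n\equiv1\pmod4$, and is no restriction if $n\equiv3\pmod4$. So the values of $c_n(E)$ are exactly the multiples of $2\,(n-1)!$ and of $(n-1)!$, respectively. This gives cases 4 and 5, and Theorem 2 is proved. ∎

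## 6. Removing the Bernoulli numbers

This section is not needed for Theorems 1 and 2. It shows that the same computation gives the sharper form of Theorem 1.

**Corollary 5** (Bowden–Crowley–Stipsicz [BCS]). *Let $4\mid n$. Then $M$ admits a stable almost complex structure if and only if one of the following holds:*

- *$n=4$ and $\tau$ is even;*
- *$n\equiv4\pmod8$ and $n>4$;*
- *$n\equiv0\pmod8$ and $\chi\equiv0\pmod2$.*

*Proof.* For $n=4$ we have $\lambda=24$ and $\mu=-120$, so $\Theta=-9\tau$, and the assertion follows from Section 4. Now let $n=2m\ge8$. By (2), it suffices to show that $N$ is even whenever a lift $x\in H^n(M;\mathbb Z)$ exists.

Since $T|_W=rx$, we have $u=2x$ and $w_n(M)\equiv(m-1)!\,x\equiv0\pmod2$. By connectivity, $w_n(M)$ is the $n$-th Wu class, so $x^2$ is even. By (3), $a=-2x/\lambda$. Hence (4) gives
$$N\equiv\frac{4(\mu-\lambda)}{\lambda^2}\,x^2=\frac{b_m}{b_{2m}}\cdot\frac{2b_m-2b_{2m}}{m}\cdot x^2\pmod{2\mathbb Z_{(2)}}.$$
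The first factor on the right lies in $\mathbb Z_{(2)}$ by (C). The second does too, provided that
$$2b_j\equiv1\pmod{j\,\mathbb Z_{(2)}}\qquad(j\geq 1).$$

This is a weak form of a congruence of Carlitz, and it has a direct proof. The power-sum formula
$$0^j+1^j=\sum_{i=0}^j\binom ji b_{j-i}\frac{2^{i+1}}{i+1}$$
can be rewritten as
$$\frac{1-2b_j}{j}=\sum_{i=1}^j\binom{j-1}{i-1}\,(2b_{j-i})\,\frac{2^i}{i(i+1)}.$$
Each $2b_{j-i}$ lies in $\mathbb Z_{(2)}$, by (C) and the values $b_0=1$, $b_1=-1/2$, $b_3=b_5=\dots=0$. So does $2^i/(i(i+1))$, because the largest power of 2 dividing $i(i+1)$ is at most $i+1\le2^i$. This proves the congruence, and so $N$ is even. ∎

## References

[Ad] J. F. Adams, *On the groups J(X). IV*, Topology 5 (1966), 21–71.

[AH] M. F. Atiyah and F. Hirzebruch, *Riemann–Roch theorems for differentiable manifolds*, Bull. Amer. Math. Soc. 65 (1959), 276–281.

[Bo] R. Bott, *The stable homotopy of the classical groups*, Ann. of Math. 70 (1959), 313–337.

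[BCS] J. Bowden, D. Crowley and A. I. Stipsicz, *The topology of Stein fillable manifolds in high dimensions II*, with an appendix by B. C. Kellner, Geom. Topol. 19 (2015), 2995–3030; arXiv:1409.7504.

[He] T. Heaps, *Almost complex structures on eight- and ten-dimensional manifolds*, Topology 9 (1970), 111–119.

[Hi] F. Hirzebruch, *Topological Methods in Algebraic Geometry*, 3rd ed., Springer, 1966.

[Ma] S. Mandal, *Complex and stable complex structures on real vector bundles over connected sums of quaternionic projective planes*, arXiv:2609.27929 (2026).

[MK] J. W. Milnor and M. A. Kervaire, *Bernoulli numbers, homotopy groups, and a theorem of Rohlin*, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454–458.

[MS] J. W. Milnor and J. D. Stasheff, *Characteristic Classes*, Princeton Univ. Press, 1974.

[MT] M. Mimura and H. Toda, *Topology of Lie Groups, I and II*, Amer. Math. Soc., 1991.

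[Su] W. A. Sutherland, *A note on almost complex and weakly complex structures*, J. London Math. Soc. 40 (1965), 705–712.

[Th] E. Thomas, *Complex structures on real vector bundles*, Amer. J. Math. 89 (1967), 887–908.

[Wa] C. T. C. Wall, *Classification of (n−1)-connected 2n-manifolds*, Ann. of Math. 75 (1962), 163–189.

[Y1] H. Yang, *Almost complex structures on (n−1)-connected 2n-manifolds*, Topology Appl. 159 (2012), 1361–1368; arXiv:1110.1798.

[Y2] H. Yang, *A note on stable complex structures on real vector bundles over manifolds*, Topology Appl. 189 (2015), 1–9.
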